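\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}
\title{Integrable discrete massive Thirring models with optimal superexponential accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study integrable semi- and fully discrete massive Thirring models in light cone coordinates that respect complex conjugation and have variable complex lattice parameters. For every solution of finite charge on a characteristic square of side $R$, we construct a lattice with $K$ sites per discrete direction whose output has error at most $(100R/K)^{2K-3K^{2/3}}$. No smoothness or smallness is assumed. For the semi-discrete model the rate is optimal: the best worst-case error is $K^{-2K}e^{O(K)}$. We also give the multi-bright soliton solutions of these lattices.
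\end{abstract}
\end{frontmatter}

\section{Introduction}
The massive Thirring (MT) model
\begin{equation}\label{MT}
\ii u_x+v+u|v|^2=0,\qquad \ii v_t+u+v|u|^2=0
\end{equation}
is a Lorentz invariant nonlinear Dirac system that goes back to \cite{Thirring}. Its Lax pair and inverse scattering transform were found in \cite{Mikhailov,KM}. The natural class of solutions is that of finite charge, that is $L^2$, in which Candy proved global existence for the Cauchy problem \cite{Candy}.

The first integrable lattice version of (\ref{MT}) is due to Nijhoff, Capel and Quispel \cite{NCQ}, who already used conjugate pairs of lattice parameters. Joshi and Pelinovsky gave a semi-discretization in laboratory coordinates \cite{JP}. Tsuchida obtained rational semi- and fully discrete models in light cone coordinates that admit complex conjugation, together with a Yang--Baxter map and a Darboux transformation \cite{Ts15,Ts24}. Chen and Feng derived discrete models and their bright solitons by KP reduction \cite{CF}, and later treated nonvanishing boundary conditions \cite{CF2}. The solitons in \cite{CF} converge to continuous ones, but their plane wave factors are accurate only to first order and complex conjugation is lost on the lattice. Recently, Mu, Wang and Zhao used Cauchy matrices to construct another lattice, its conjugate reductions and their solitons \cite{MWZ}.

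For these light cone lattices, the link with (\ref{MT}) rests on formal limits and special solutions. We know of no published error estimate for general solutions. For related integrable hyperbolic lattices, first-order convergence with smooth data is proved in \cite{BMS} and second-order convergence is observed numerically in \cite{KG}. Convergence in $L^2$ of a splitting scheme for nonlinear Dirac equations is proved in \cite{LZZ}.

The aim of this paper is to determine how accurately an integrable lattice can reproduce an \emph{arbitrary} solution of finite charge. We use Tsuchida's map with parameters that vary from site to site. The new results are a choice of parameters and lattice data that gives superexponential accuracy, and a matching lower bound.

The proofs build on two classical ideas: a Goursat problem is a factorization problem for transfer matrices \cite{Krichever}, and integrable maps refactorize matrix polynomials \cite{MV}. Truncating a series and splitting it into elementary matrices is also the strategy of quantum signal processing \cite{LC}. The main difficulty here is to do this without losing complex conjugation.

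Section 2 states the main results. Section 3 sets up the Lax pairs and constructs the lattice data. Sections 4 and 5 treat the semi- and fully discrete models, and section 6 lists some open questions.

\section{Main results}
A bar denotes complex conjugation, and $\Ch=\mathbb C\cup\{\infty\}$. For $R,Q>0$, let $\cB_Q$ be the set of measurable functions $\psi:[0,R]\to\mathbb C$ with $\int_0^R|\psi|^2\le Q$. We write $(u,v)$ for the solution of (\ref{MT}) on $[0,R]^2$ with
\[
u(0,t)=\varphi(t),\qquad v(x,0)=\psi(x),\qquad \varphi,\psi\in\cB_Q .
\]
It is defined at every point (section 3.2). The lattice parameters $\alpha_k,\beta_l$ are complex numbers with
\[
a_k=2\re\alpha_k>0,\qquad b_l=2\re\beta_l>0 .
\]
The semi-discrete MT model is
\begin{align}
&\frac{\ii}{a_k}(u_{k+1}-u_k)+v_k+\frac{\alpha_ku_k+\bar\alpha_ku_{k+1}}{a_k}\,|v_k|^2=0,\label{S1}\\
&\ii v_{k,t}+(u_k+\ii\bar\alpha_kv_k)(1+\bar u_kv_k)=0.\label{S2}
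\end{align}
It has a unique global solution with $v_k(t)\in\Ch$ and $u_k\in L^2(0,R)$ for any $u_0\in L^2(0,R)$ and any $v_k(0)\in\Ch$. Put
\[
\epsilon_K=\left(100R/K\right)^{2K-3K^{2/3}} .
\]

\begin{theorem}\label{th1}
(a) There is $K_0=K_0(Q)$ with the following property. For $K\ge\max(K_0,100R)$ and $\psi\in\cB_Q$ there are $\alpha_k$ with $|\alpha_k|\le32R/K$ and $\psi_k\in\Ch$, $0\le k<K$, such that for every $\varphi\in\cB_Q$ the solution of (\ref{S1})--(\ref{S2}) with $u_0=\varphi$, $v_k(0)=\psi_k$ satisfies
\[
|u_K(t)-u(R,t)|\le\epsilon_K\,(1+|\varphi(t)|),\qquad 0\le t\le R .
\]
(b) There is an absolute constant $c_0>0$ with the following property. For $K\ge K_1(R,Q)$ there is a polynomial $\psi\in\cB_Q$ such that, for $u_0=\varphi=0$ and every choice of the $\alpha_k$ and $v_k(0)$,
\[
\sup_{0\le t\le R}|u_K(t)-u(R,t)|\ge(c_0R/K)^{2K}.
\]
These polynomials tend to zero in every $C^r[0,R]$ as $K\to\infty$.
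\end{theorem}

For the fully discrete model we assume $|\alpha_k\beta_l|<1$. The variable $v^l_k$ lives on the edge from $(k,l)$ to $(k+1,l)$, and $u^l_k$ on the edge from $(k,l)$ to $(k,l+1)$. Omit unshifted indices and put $\rho=1+\ii\alpha|v|^2$, $\sigma=1+\ii\beta|u|^2$. The model is
\begin{align}
&\frac{\ii}{a}(u^l_{k+1}-u)+\frac{(v+\ii\bar\beta u)(1+\bar vu)}{\bar\rho+\bar\alpha\bar\beta\rho+a\bar\beta\,\bar vu}=0,\label{F1}\\
&\frac{\ii}{b}(v^{l+1}_k-v)+\frac{(u+\ii\bar\alpha v)(1+\bar uv)}{\bar\sigma+\bar\alpha\bar\beta\sigma+b\bar\alpha\,\bar uv}=0.\label{F2}
\end{align}
Up to notation and normalization, this is the scalar map of \cite{Ts24}. It extends smoothly to $\Ch^2$. We attach values $\hat u,\hat v$ to the vertices by
\begin{equation}\label{vertex}
\hat u^l_{k+1}=(\rho\,\hat u+\ii av)/\bar\rho,\qquad
\hat v^{l+1}_k=(\sigma\hat v+\ii bu)/\bar\sigma .
\end{equation}
These values are always finite. The first relation is (\ref{S1}) solved for $u_{k+1}$.

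\begin{theorem}\label{th2}
(a) Let $K\ge\max(K_0,100R)$. Let $(\alpha_k,v^0_k)$ and $(\beta_l,u^l_0)$ be the data constructed for Theorem \ref{th1}(a) from $\psi$ and from $\varphi$, respectively. Put $\hat u^K_0=\varphi(R)$ and $\hat v^0_K=\psi(R)$. Then
\[
|\hat u^K_K-u(R,R)|\le\epsilon_K(1+|\varphi(R)|),\qquad
|\hat v^K_K-v(R,R)|\le\epsilon_K(1+|\psi(R)|).
\]
(b) Let $J\ge1$ be an integer, $h=R/J$ and $K\ge\max(K_0,100h)$. Apply the same construction on each of the $J$ intervals of length $h$ on either axis, and concatenate the data. Put $\hat u^{rK}_0=\varphi(rh)$, $\hat v^0_{jK}=\psi(jh)$ and $\Delta=J(32h/K)^{K-2K^{2/3}}$. There are $C,\Delta_0>0$, depending only on $R$ and $Q$, such that for $\Delta\le\Delta_0$ and all $0\le j,r\le J$,
\[
|\hat u^{rK}_{jK}-u(jh,rh)|+|\hat v^{rK}_{jK}-v(jh,rh)|\le C\Delta\,(1+|\varphi(rh)|+|\psi(jh)|).
\]
\end{theorem}

The last theorem is a standard application of dressing \cite{ZS}. We include it to show that these lattices carry the determinants of \cite{CF}, now with complex conjugation.

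\begin{theorem}\label{th3}
Let $p_1,\dots,p_N$ be distinct, with $\re p_j>0$, $\bar\alpha_kp_j\ne1$ and $p_j\ne\beta_l$. Let $\Phi_j(k,l)\neq0$ be multiplied by $(1+\alpha_kp_j)/(1-\bar\alpha_kp_j)$ under $k\to k+1$, and by $(p_j-\beta_l)/(p_j+\bar\beta_l)$ under $l\to l+1$. Define
\[
\mathsf A_{jr}=\frac{-\ii\bar p_r\Phi_j\bar\Phi_r}{p_j+\bar p_r},\qquad
\mathsf B_{jr}=\frac1{\bar p_j+p_r},\qquad
\bar f=\begin{vmatrix}\mathsf A&I\\-I&\mathsf B\end{vmatrix}.
\]
Then $f\ne0$. Put $z=(I+\mathsf{AB})^{-1}\Phi$, $\eta_j=\ii p_j\Phi_j\overline{(\mathsf Bz)_j}$ and
\[
Y(p)=1+\sum_j\frac{\eta_j}{p-p_j},\qquad Z(p)=-\sum_j\frac{z_j}{p-p_j},\qquad w(p)=-\frac{\bar f}{f}\,\frac{pZ(p)}{Y(p)} .
\]
A solution of (\ref{F1})--(\ref{vertex}) is given by
\[
v^l_k=w(1/\bar\alpha_k),\quad u^l_k=\frac{\ii}{\bar\beta_l}w(-\bar\beta_l),\quad
\hat u^l_k=\ii\sum_j\frac{z_j}{p_j},\quad \hat v^l_k=\frac{\bar f}{f}\sum_jz_j .
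\]
If the shift in $l$ is replaced by $\partial_t\Phi_j=-\Phi_j/p_j$, then $(\hat u_k,v_k)$ solves (\ref{S1})--(\ref{S2}).
\end{theorem}

\begin{remark}
Fix $R$ and $Q$. For large $K$, Theorem \ref{th1} places the best worst-case error between $(c_0R/K)^{2K}$ and $(101R/K)^{2K}$. Restricting the data to a ball of $C^r$ does not improve this rate.
\end{remark}

\begin{remark}
The threshold $K_0$ does not depend on $R$. With $K=\lceil300R\rceil$ we get $\epsilon_K\le e^{-2K}$ for large $R$. Thus a fixed number of sites per unit length gives an error that decays exponentially as the domain grows. A Lorentz boost reduces a rectangle with sides $R_1,R_2$ to the square with $R=\sqrt{R_1R_2}$.
\end{remark}

\begin{remark}
The numbers $\alpha_k,\psi_k$ are computed from a linear ODE with potential $\psi$. They are not point samples, and $\sum a_k$ need not equal $R$. Sites inside a block act like the internal stages of a Runge--Kutta method, and we claim no accuracy for them.
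\end{remark}

\section{Lax pairs and the choice of lattice data}
Write $A^\sharp(\lambda)=\overline{A(\bar\lambda)}$. We call a matrix function \emph{admissible} if it has the form
\[
[A,B]=\begin{pmatrix}A&B\\-B^\sharp&A^\sharp\end{pmatrix},\qquad A\text{ even},\quad B\text{ odd}.
\]
Products and inverses of admissible matrices are admissible. Matrix norms are operator norms unless stated otherwise. If $F=[A,B]$ has $A(0)=\kappa$ with $|\kappa|=1$ and $B'(0)=c$, we set
\[
F\langle z\rangle=\kappa^2z+\ii\kappa c .
\]
Then $(FG)\langle z\rangle=F\langle G\langle z\rangle\rangle$ and $(-F)\langle z\rangle=F\langle z\rangle$. For matrices in the $t$- or $l$-direction we use the same notation with $1/\lambda$ in place of $\lambda$.

\subsection{Discrete Lax pair}
For $v\in\Ch$ define
\begin{equation}\label{L}
L_\alpha(v,\lambda)=[\kappa-\ii\alpha\bar\kappa\lambda^2,\ c\lambda],\qquad \kappa=\rho/|\rho|,\quad c=av/|\rho| .
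\end{equation}
This is smooth on $\Ch$, with $\kappa=\ii\alpha/|\alpha|$ and $c=0$ at $v=\infty$. The charge of the edge is $\theta_\alpha(v)=2\arg\kappa\in[0,2\pi)$. Equation (\ref{S1}) reads $u_{k+1}=L_{\alpha_k}(v_k)\langle u_k\rangle$, and (\ref{vertex}) has the same form. Put
\[
D_\alpha=(1-\ii\alpha\lambda^2)(1+\ii\bar\alpha\lambda^2),\qquad \lambda_\alpha^2=\ii/\bar\alpha,\qquad e_\alpha(v)=(v,\ii\lambda_\alpha)^T,\quad e_\alpha(\infty)=(1,0)^T.
\]
The zeros $\pm\lambda_\alpha,\pm\bar\lambda_\alpha$ of $D_\alpha$ are simple.

\begin{lemma}\label{lemL}
(i) $\det L_\alpha=D_\alpha$ and $\|L_\alpha\|\le(1+|\alpha|^{1/2}|\lambda|)^2$. The kernel of $L_\alpha(v,\lambda_\alpha)$ is spanned by $e_\alpha(v)$.

(ii) Every matrix $[\kappa-\ii\alpha\bar\kappa\lambda^2,c\lambda]$ with $|\kappa|=1$ and determinant $D_\alpha$ equals $\pm L_\alpha(v)$, for a unique sign and a unique $v\in\Ch$.

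(iii) If $F$ is admissible, holomorphic at $\lambda_\alpha$, and $F(\lambda_\alpha)e_\alpha(v)=0$, then $FL_\alpha(v)^{-1}$ is regular at the zeros of $D_\alpha$.
\end{lemma}
\begin{proof}
Put $s_1=2\im\kappa$ and $s_2=2\re(\bar\alpha\kappa)$. The determinant equals $D_\alpha$ exactly when $|c|^2=s_1s_2$. For (\ref{L}) we have $s_1=a|v|^2/|\rho|$ and $s_2=a/|\rho|$, so this holds. Also $|c|^2\le4|\alpha|$, which gives the norm bound. The kernel follows from $\bar\alpha\rho+\alpha\bar\rho=a$ and $\rho-\bar\rho=\ii a|v|^2$.

In (ii), $s_1$ and $s_2$ cannot both vanish, because $a>0$. Hence exactly one overall sign makes both nonnegative. If $s_2=0$, take $v=\infty$. Otherwise $v=c/s_2$ gives $\rho=a\kappa/s_2$, and (\ref{L}) follows.

In (iii), the image of the adjugate of $L_\alpha(v,\lambda_\alpha)$ is spanned by $e_\alpha(v)$. So the residue at $\lambda_\alpha$ vanishes. The other three residues vanish by admissibility.
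\end{proof}

Let $M_\beta(u,\lambda)=L_\beta(u,1/\lambda)$. Define $(u',v')=(u^l_{k+1},v^{l+1}_k)$ by the proportionalities
\begin{equation}\label{proj}
e_\alpha(v')\parallel L_\beta(u,1/\lambda_\alpha)\,e_\alpha(v),\qquad
e_\beta(u')\parallel L_\alpha(v,1/\lambda_\beta)\,e_\beta(u).
\end{equation}
Both matrices are invertible since $|\alpha\beta|<1$, so this is a smooth map of $\Ch^2$. The first relation says
\[
v'=\frac{(\sigma-\bar\alpha\beta\bar\sigma)v+\ii bu}{\bar\sigma+\bar\alpha\bar\beta\sigma+b\bar\alpha\,\bar uv},
\]
which is (\ref{F2}). By symmetry the second is (\ref{F1}).

\begin{lemma}\label{lemZC}
$L_\alpha(v')M_\beta(u)=M_\beta(u')L_\alpha(v)$ and $\theta_\alpha(v')+\theta_\beta(u')=\theta_\alpha(v)+\theta_\beta(u)$.
\end{lemma}
\begin{proof}
Let $\kappa,\kappa',\mu$ be the phases in (\ref{L}) that belong to $v,v',u$. The matrix $\tilde M=L_\alpha(v')M_\beta(u)L_\alpha(v)^{-1}$ is bounded at infinity. By Lemma \ref{lemL}(iii) it is therefore an admissible polynomial of degree two in $1/\lambda$. Its $(1,1)$ entry is $\mu'-\ii\beta\bar\mu'\lambda^{-2}$ with $\mu'=\bar\kappa'\mu\kappa$, as one sees at $\lambda=\infty$ and $\lambda=0$.

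By Lemma \ref{lemL}(ii), $\tilde M=\pm M_\beta(u'')$. The sign is constant on the connected space $\Ch^2$, and it is $+$ at $u=v=0$. The kernel at $\lambda=1/\lambda_\beta$ gives $u''=u'$. Finally, $\kappa'\mu'=\kappa\mu$ gives the charge identity modulo $4\pi$, and both sides lie in $[0,4\pi)$.
\end{proof}

Now put
\[
U(v,\lambda)=\left[\tfrac{\ii}{2}(|v|^2-\lambda^2),\ \lambda v\right].
\]
As $\beta=b/2\to0$ we have $M_\beta(u)=I+bU(u,1/\lambda)+O(b^2)$ and $\theta_\beta(u)=b|u|^2+O(b^2)$, while (\ref{F1})--(\ref{F2}) become (\ref{S1})--(\ref{S2}). The terms of order $b$ in Lemma \ref{lemZC} show that the semi-discrete model implies, for $L_k=L_{\alpha_k}(v_k)$,
\begin{equation}\label{semiZC}
\partial_tL_k=U(u_{k+1},1/\lambda)L_k-L_kU(u_k,1/\lambda),\qquad
\partial_t\theta_{\alpha_k}(v_k)=|u_k|^2-|u_{k+1}|^2 .
\end{equation}
These are pointwise identities in $(u_k,v_k)$, and they extend to $v_k=\infty$ by continuity. Equation (\ref{S2}) is a Riccati equation with integrable coefficients, so it is globally solvable on $\Ch$. Moreover $|u_{k+1}|\le|u_k|+2|\alpha_k|^{1/2}$. Induction on $k$ gives the global solution.

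\subsection{Transfer matrices}
By a solution of the continuous Goursat problem we mean measurable functions with $|u|\le Cw_1$ and $|v|\le Cw_2$, where $w_1=1+|\varphi(t)|$ and $w_2=1+|\psi(x)|$, that satisfy at every point
\[
u(x,t)=e^{\ii\Theta(x,t)}\Big(\varphi(t)+\ii\int_0^xe^{-\ii\Theta(x',t)}v(x',t)\,dx'\Big),\qquad \Theta(x,t)=\int_0^x|v(x',t)|^2dx',
\]
and the symmetric equation for $v$.

Consider a rectangle on which $\int w_1^2$ and $\int w_2^2$ are below a small absolute constant. There the right-hand sides define a contraction of $\{|u|\le2w_1,\ |v|\le2w_2\}$ in the norm $\sup|u|/w_1+\sup|v|/w_2$. Every solution obeys $\partial_x|u|^2+\partial_t|v|^2=0$. Hence the charge on any horizontal or vertical segment is at most $2Q$, and
\begin{equation}\label{apriori}
|u(x,t)|\le|\varphi(t)|+\sqrt{2RQ},\qquad |v(x,t)|\le|\psi(x)|+\sqrt{2RQ}.
\end{equation}
By these bounds, one fixed finite grid of small rectangles yields a unique solution on $[0,R]^2$.

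Put $V=U(u,1/\lambda)$ and $U=U(v,\lambda)$. Then (\ref{MT}) gives $U_t-V_x+UV-VU=0$ almost everywhere. For a rectangle $[0,x]\times[0,t]$, let $T_0,T$ be the transfer matrices of $\Psi_x=U\Psi$ along its bottom and top sides. Let $S_0,S$ be those of $\Psi_t=V\Psi$ along its left and right sides. Since $\|V_x\|\le Cw_1^2w_2^2$ is integrable, Duhamel's formula gives, for almost every $x$,
\[
\partial_xS=S\int_0^tS^{-1}V_xS\,dt'=S\int_0^t\partial_{t'}(S^{-1}US)\,dt'=U(x,t)S-SU(x,0).
\]
This proves the first of the identities
\begin{equation}\label{rect}
ST_0=TS_0,\qquad S(\infty)T(0)=S_0(\infty)T_0(0),
\end{equation}
where the arguments are values of $\lambda$. The second is charge conservation. The integral equations say that
\begin{equation}\label{read}
u(x,t)=T\langle\varphi(t)\rangle,\qquad v(x,t)=S\langle\psi(x)\rangle .
\end{equation}
All four matrices are admissible with determinant one. The matrices $T_0,T$ are entire in $\lambda$, and $S_0,S$ are entire in $1/\lambda$. Estimating the Hermitian part of $U$ gives
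\begin{equation}\label{growth}
\|T^{\pm1}\|\le\exp\big(\tfrac R2|\im\lambda^2|+|\lambda|\sqrt R\,\|v\|_{L^2}\big)\le\exp(R|\lambda|^2+Q).
\end{equation}
The same holds for $T_0$, and for $S,S_0$ with $u$ and $1/\lambda$.

For a lattice rectangle, let $\cT_0,\cT,\cS_0,\cS$ be the ordered products of the matrices $L$ or $M$ along the corresponding sides. In the semi-discrete case, $\cS_0$ and $\cS$ are the transfer matrices of $u_0$ and $u_K$. By Lemma \ref{lemZC} and (\ref{semiZC}), these matrices also satisfy (\ref{rect}). The lattice outputs $u_K$, $\hat u$, $\hat v$ are given by (\ref{read}) with $\cT,\cS$. Both facts survive a change of sign of the pair $(\cT_0,\cT)$ or of the pair $(\cS_0,\cS)$.

\subsection{Construction of the lattice data}
Put $m=\lceil K^{2/3}\rceil$ and $n=K-1-m$.

\begin{lemma}\label{data}
Let $T_0$ be the transfer matrix of $\psi\in\cB_Q$ over $[0,R]$. Let $K\ge K_0(Q)$ and $\varepsilon=32R/K$. There are $\alpha_k$ with $\re\alpha_k>0$, $|\alpha_k|\le\varepsilon$, and $\psi_k\in\Ch$, such that for one choice of sign $\cT_0=\pm L_{\alpha_{K-1}}(\psi_{K-1})\cdots L_{\alpha_0}(\psi_0)$ satisfies
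\begin{equation}\label{approx}
\cT_0(0)=T_0(0),\qquad \|\cT_0-T_0\|\le(\varepsilon|\lambda|^2)^n+\varepsilon^{2n}\quad\text{for }|\lambda|^2\le1/\varepsilon .
\end{equation}
\end{lemma}

A product of Lax matrices has positive determinant for real $\lambda^2$, which a Taylor polynomial of $T_0$ need not have. The proof restores this property at the cost of only $m=o(K)$ sites.

\begin{proof}
The scaling $\psi\to\sqrt R\,\psi(R\,\cdot)$ preserves the charge, and $L_\alpha(v,\sqrt R\lambda)=L_{R\alpha}(v/\sqrt R,\lambda)$. So it suffices to take $R=1$ and to prove (\ref{approx}) with an arbitrarily small positive number in place of $\varepsilon^{2n}$. All inequalities below hold for $K$ large in terms of $Q$. In particular $\sqrt{Qn}\le m/2$.

\emph{Step 1: truncation.} Write $T_0=[A,B]$ and $y=-\lambda^2$, and regard $A$ as an entire function of $y$. Let $T_n=[A_n,B_n]$ be the Taylor polynomial of $T_0$ of degree $2n-1$ in $\lambda$. By (\ref{growth}) on $|y|=n$, the coefficient of $\lambda^j$ in $T_0$ has norm at most $e^{n+Q}n^{-j/2}$. Hence
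\begin{equation}\label{taylor}
\|T_0-T_n\|\le(3|y|/n)^n\quad(|y|\le n/4),\qquad \|T_n\|\le(12|y|/n)^n\quad(|y|\ge n/4).
\end{equation}
The determinant of any admissible $[A,B]$ is $|A|^2-|B|^2$ for $y\ge0$, and $|A|^2+|B|^2$ for $y\le0$. So for $0\le y\le n$, (\ref{growth}) and $\det T_0=1$ give
\begin{equation}\label{gap}
|A|\ge1,\qquad |A|+|B|\le2e^{m/2},\qquad |A|-|B|\ge\tfrac12e^{-m/2}.
\end{equation}

\emph{Step 2: a correcting polynomial.} Put $y_0=n/24$ and $\mathcal I=[y_0-m/4,y_0+m/4]$. We construct $G(y)$ of degree exactly $m$ with
\begin{equation}\label{G}
|G-A|\le\tfrac12\ \text{ on }\mathcal I,\qquad |G|\le2e^{m+|y-y_0|}\ \text{ on }\mathbb C,\qquad |G|\ge\frac1{64m}\ \text{ on }\mathbb R .
\end{equation}
By (\ref{growth}), $|A|\le e^m$ for $|y-y_0|\le m$. So the Taylor coefficients of $A$ at $y_0$ are bounded by $e^mm^{-j}$. Its Taylor polynomial of degree $m$ is therefore within $(e/4)^m\le1/8$ of $A$ on $\mathcal I$. It is bounded by $e^{m+|y-y_0|}$ on $\mathbb C$, because $m^j\ge j!$ for $j\le m$. Change its top coefficient by at most $m^{-m}/8$ to make it nonzero, and call the result $G_1$. Then $G=G_1-\gamma$ has the first two properties for every $\gamma$ in the square $|\re\gamma|,|\im\gamma|\le1/8$.

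Divide this square into $4m\times4m$ equal open cells. The real line splits into at most $2m$ intervals on which both $\re G_1$ and $\im G_1$ are monotone. The image of each interval meets fewer than $8m$ cells. So some cell is missed by $G_1(\mathbb R)$, and every $\gamma$ in the concentric square of half its side gives the third property.

Define
\[
P=[\tilde A,B_n],\qquad \tilde A=A_n+(y/y_0)^nG .
\]
The values of $\gamma$ for which $\tilde A$ has a zero on $y<0$ lie on a smooth curve, of area zero. We choose $\gamma$ off this curve. Then $\det P>0$ for $y<0$.

\emph{Step 3: $\det P>0$ for $y\ge0$.} We must show $|\tilde A|>|B_n|$. On $[0,n/4]$ we have $\|T_0-T_n\|\le(3/4)^n$. There are four ranges.
\begin{itemize}
\item For $0\le y\le y_0-m/4$ we have $(y/y_0)^n\le e^{-24(y_0-y)}$. The correction $(y/y_0)^nG$ is then at most $2e^{-4m}$ in modulus. By (\ref{gap}), $|\tilde A|-|B_n|\ge\frac12e^{-m/2}-2e^{-4m}-2(3/4)^n>0$.
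\item On $\mathcal I$, the bounds $|A|\ge1$ and $|G-A|\le1/2$ give $\re(\bar AG)>0$. Hence $|A+(y/y_0)^nG|\ge|A|$, and $|\tilde A|-|B_n|\ge\frac12e^{-m/2}-2(3/4)^n>0$.
\item For $y_0+m/4\le y\le n/4$ we have $(y/y_0)^n\ge(1+6m/n)^n\ge e^{3m}$. The modulus of the correction is at least $e^{3m}/(64m)>2e^{m/2}+2\ge|A_n|+|B_n|$.
\item For $y\ge n/4$ it is at least $(24y/n)^n/(64m)>2(12y/n)^n\ge|A_n|+|B_n|$.
\end{itemize}

\emph{Step 4: accuracy.} For $|y|\le y_0$, (\ref{taylor}) and (\ref{G}) give
\[
\|P-T_0\|\le(3|y|/n)^n+2e^{m+n/12}(24|y|/n)^n\le(27|y|/n)^n\le(32|y|/K)^n .
\]
In particular $P(0)=T_0(0)$. Multiplying the bound $(27|y|/n)^n$ by $\|T_0^{-1}\|\le e^{n/24+Q}$ gives $\|PT_0^{-1}-I\|\le(29|y|/n)^n$. So $\det P\neq0$ for $|y|\le K/32$, since $K/32\le n/30$.

\emph{Step 5: factorization.} As a function of $\lambda^2$, $\det P$ is a real polynomial of degree $2(K-1)$ without real zeros, and it equals $1$ at the origin. Write its zeros in the upper half plane, with multiplicity, as $\ii/\bar\alpha_k$. Then $\det P=\prod_{k=0}^{K-2}D_{\alpha_k}$, with $\re\alpha_k>0$ and $|\alpha_k|\le32/K$.

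Choose $\psi_0$ with $P(\lambda_{\alpha_0})e_{\alpha_0}(\psi_0)=0$. By Lemma \ref{lemL}(iii), $PL_{\alpha_0}(\psi_0)^{-1}$ is an admissible polynomial of degree lower by two. Repeating this gives
\[
P=\diag(\omega,\bar\omega)\,L_{\alpha_{K-2}}(\psi_{K-2})\cdots L_{\alpha_0}(\psi_0),\qquad|\omega|=1 .
\]
The last site supplies the constant factor. Choose the sign so that $\pm\omega=e^{\ii\vartheta}$ with $0\le\vartheta<\pi$. For small $s>0$, take $(\alpha_{K-1},\psi_{K-1})=(s,0)$ if $\vartheta=0$, and $(-\ii se^{\ii\vartheta},\infty)$ otherwise. Its Lax matrix is $\pm\diag(\omega,\bar\omega)+O(s|\lambda|^2)$. A sufficiently small $s$ gives (\ref{approx}).
\end{proof}

These are the data used in Theorems \ref{th1}(a) and \ref{th2}. We always give $\cT$ the same sign as $\cT_0$, and $\cS$ the same sign as $\cS_0$.

\section{Semi-discrete massive Thirring model}
\subsection{Superexponential convergence}
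Compare a continuous rectangle $[0,x]\times[0,t]$ with a lattice rectangle such that $\cT_0(0)=T_0(0)$ and $\cS_0(\infty)=S_0(\infty)$. Put
\[
F_+=\cT T^{-1},\qquad F_-=\cS S^{-1},\qquad F_0=\cS\cT_0(ST_0)^{-1}.
\]
Then $F_+$ is entire in $\lambda$ and $F_-$ is entire in $1/\lambda$. By (\ref{rect}),
\begin{equation}\label{split}
F_0-F_-=\cS(\cT_0-T_0)T_0^{-1}S^{-1},\qquad F_0-F_+=\cT(\cS_0-S_0)S_0^{-1}T^{-1}.
\end{equation}

\begin{lemma}\label{cmp}
Suppose that the Laurent coefficients of $\lambda^{-1},\lambda^0,\lambda^1$ in $F_+-F_-$ have norm at most $\eta$. Then
\[
|\cT\langle\varphi(t)\rangle-u(x,t)|\le\eta(1+|u(x,t)|),\qquad |\cS\langle\psi(x)\rangle-v(x,t)|\le\eta(1+|v(x,t)|).
\]
\end{lemma}
\begin{proof}
Write $F_+(0)=\diag(\omega,\bar\omega)$ with $|\omega|=1$. The second identity in (\ref{rect}) gives $F_-(\infty)=F_+(0)^{-1}$. Hence $|\omega^2-1|=|\omega-\bar\omega|\le\eta$. Also $\|F_+'(0)\|\le\eta$, since $F_-$ has no positive powers. Now $\cT\langle\varphi(t)\rangle=F_+\langle u(x,t)\rangle$ by (\ref{read}), which gives the first bound. The second is symmetric.
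\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Use the rectangle $[0,R]\times[0,t]$ and $\varepsilon=32R/K<1$. Here $\cS_0=S_0$, so $F_0=F_+$. We estimate (\ref{split}) on the small circle $|\lambda|^2=\varepsilon$.

There $\|\cT_0-T_0\|\le2\varepsilon^{2n}$ by (\ref{approx}), and $\|T_0^{-1}\|,\|S^{-1}\|\le e^{K/32+Q}$ by (\ref{growth}). Charge conservation in (\ref{semiZC}) gives $\|u_K\|^2_{L^2}\le Q+2\pi K$. So the first bound in (\ref{growth}) yields
\[
\|\cS\|\le\exp\big(K/64+\sqrt{K(Q+2\pi K)/32}\big)\le4^K .
\]
Therefore
\begin{equation}\label{inner}
\|F_0-F_-\|\le\eta_0:=2\cdot4^Ke^{K/16+2Q}\varepsilon^{2n}\qquad\text{on }|\lambda|^2=\varepsilon .
\end{equation}
By Cauchy's estimate, Lemma \ref{cmp} applies with $\eta=2\eta_0\varepsilon^{-1/2}$. Using (\ref{apriori}), $R\le K$ and $4e^{1/16}<5$, we get
\[
|u_K(t)-u(R,t)|\le5^K\varepsilon^{2n-1/2}(1+|\varphi(t)|)
\]
for $K\ge K_0(Q)$. Put $\nu=2K-3K^{2/3}$. For large $K$ we have $2n-\frac12\ge\nu$ and $5^K\le3^\nu$. Thus $5^K\varepsilon^{2n-1/2}\le(3\varepsilon)^\nu\le\epsilon_K$.
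\end{proof}

\subsection{Optimality of the rate}
We use two classical facts about a polynomial of degree at most $d$. Its maximum on a disc grows by at most $r^d$ when the radius is multiplied by $r\ge1$ (Bernstein). Its maximum on a circle is at most $2^d$ times its geometric mean there (Mahler).

\begin{proof}[Proof of Theorem \ref{th1}(b)]
The letter $C$ denotes absolute constants. Since $K\ge K_1(R,Q)$, powers of $K$ and constants depending on $R,Q$ are absorbed into $C^K$. In this proof $\varepsilon=R/(50K)$, and $\Sigma$ is the circle $|\lambda|^2=\varepsilon$.

\emph{Step 1: the datum.} We find $\psi$ such that $T_0=[A,B]$ has
\begin{equation}\label{hard}
B(\lambda)=B_*\lambda^{2K+1}+O(\lambda^{2K+3}),\qquad|B_*|\ge C^{-K}\varepsilon^K .
\end{equation}
For $w\in L^2(0,1)$, let $B_w$ be the $(1,2)$ entry of its transfer matrix. Write
\[
e^{-\ii\lambda^2/2}B_w=\lambda\sum_{j\ge0}\frac{(-\ii\lambda^2)^j}{j!}\Big(\int_0^1(1-x)^jw\,dx+N_j(w)\Big).
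\]
The integrals are the first-order term of the Duhamel series in $U(w)-U(0)$. For $\|w\|\le1$ and $|\lambda|^2=K$, the higher terms of that series sum to at most $e^{K/2}s^2e^s$, where $s=2\sqrt K\|w\|$. Cauchy's estimate gives $|N_j(w)|\le C_1^K\|w\|^2$ for $j\le K$, with an absolute $C_1$. The $N_j$ are continuous.

For $z\in\mathbb C^{K+1}$, let $Wz$ be the polynomial of degree at most $K$ with moments $\int_0^1(1-x)^j\,Wz\,dx=z_j$, $0\le j\le K$. The coefficients of the $j$th shifted Legendre polynomial have absolute sum $\sum_r\binom jr\binom{j+r}r\le8^j$. Hence $\|Wz\|\le(K+1)8^K|z|_\infty\le C_1^K|z|_\infty$, where we take $C_1\ge16$.

Put $\delta=C_1^{-4K}$. The map $z\mapsto(0,\dots,0,\delta)-(N_j(Wz))_{j\le K}$ sends the ball $|z|_\infty\le2\delta$ into itself. By Brouwer's theorem it has a fixed point $z$. Let $w=Wz$ and $\psi(x)=R^{-1/2}w(x/R)$. Then (\ref{hard}) holds with $|B_*|=\delta R^{K+1/2}/K!$. Since $\|w\|\le2C_1^{-3K}$, we have $\psi\in\cB_Q$. By Markov's inequality, $\psi\to0$ in every $C^r$.

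\emph{Step 2: a consequence of accuracy.} Take any lattice solution with $u_0=0$, and let $E=\sup_t|u_K(t)-u(R,t)|$. We may assume $E\le1$. For the full square, (\ref{growth}) and Duhamel's formula give $\|\cS-S\|\le C^KE$ on $\Sigma$.

Let $\xi=(\xi_1,\xi_2)^T$ be the second column of $\cT_0$, scaled so that $\max_\Sigma\max(|\xi_1|,|\xi_2|)=1$. Then $\xi_1$ is an odd polynomial of degree at most $2K-1$, and $\xi_2$ is an even one of degree at most $2K$.

Since $\varphi=0$, we have $\cS_0=S_0=\diag(e^{-\ii R/(2\lambda^2)},e^{\ii R/(2\lambda^2)})$. By (\ref{rect}), $\cS\xi=e^{\ii R/(2\lambda^2)}\tilde\xi$ with a polynomial vector $\tilde\xi$, and $S=TS_0T_0^{-1}$. Thus
\[
S_0T_0^{-1}\xi=e^{\ii R/(2\lambda^2)}T^{-1}\tilde\xi-T^{-1}(\cS-S)\xi .
\]
Let $H=A^\sharp\xi_1-B\xi_2$ and $H_1$ be the first components of $T_0^{-1}\xi$ and $T^{-1}\tilde\xi$. Both are odd and entire, and
\begin{equation}\label{HH}
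|e^{-\ii R/\lambda^2}H-H_1|\le C^KE\qquad\text{on }\Sigma .
\end{equation}

\emph{Step 3: $H$ is not too small.} Since $|A(0)|=1$ and $\varepsilon$ is small, (\ref{growth}) gives $|A^\sharp|\ge1/2$ on and inside $\Sigma$. By (\ref{hard}), the two terms of $H/A^\sharp=\xi_1-B\xi_2/A^\sharp$ contain different powers of $\lambda$. They are therefore orthogonal in $L^2(\Sigma)$, taken with normalized measure. By Cauchy--Schwarz, Jensen's formula and Mahler's inequality,
\[
\|\xi_1\|_2\ge K^{-1/2}\max_\Sigma|\xi_1|,\qquad
\|B\xi_2/A^\sharp\|_2\ge|B_*|\,\varepsilon^{K+1/2}\,4^{-K}\max_\Sigma|\xi_2| .
\]
Hence
\begin{equation}\label{Hlow}
\max_\Sigma|H|\ge C^{-K}\varepsilon^{2K}.
\end{equation}

\emph{Step 4: $H$ is controlled by $E$.} On $|\lambda|^2=1/\varepsilon$, Bernstein's inequality and (\ref{growth}) give $|H|\le C^K\varepsilon^{-2K}$. Let $d=3K$, and let $\lambda q(\lambda^2)$ be the Taylor polynomial of $H$ of degree $2d+1$. On $\Sigma$ it differs from $H$ by at most $C^K\varepsilon^{4K}$.

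Put $\zeta=\ii\varepsilon/\lambda^2$ and $\tau=50K$. Then $\Sigma$ corresponds to $|\zeta|=1$, and $e^{-\ii R/\lambda^2}=e^{-\tau\zeta}$. Split
\[
e^{-\tau\zeta}q=q_1+g,
\]
where $q_1$ is a polynomial of degree at most $d$ in $1/\zeta$, and $g$ contains the positive powers of $\zeta$. The function $H_1/\lambda$ has no positive powers of $\zeta$. So (\ref{HH}) gives $\|g\|_2\le\eta:=C^K(E+\varepsilon^{4K})$, and hence $|g|\le2\eta$ for $|\zeta|\le3/4$.

The functions $\Pi=\zeta^dq$ and $\Pi_1=\zeta^dq_1$ are polynomials in $\zeta$ of degree at most $d$. They satisfy $|e^{-\tau\zeta}\Pi-\Pi_1|\le2\eta$ on the two discs $|\zeta\mp\frac12|\le\frac14$. Either disc, enlarged six times, contains the unit disc. For the maxima over the unit disc, Bernstein's inequality therefore gives
\[
\|\Pi_1\|\le6^d\big(2\eta+e^{-\tau/4}\|\Pi\|\big),\qquad
\|\Pi\|\le6^de^{-\tau/4}\big(2\eta+\|\Pi_1\|\big).
\]
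Since $36^de^{-\tau/4}\le1/5$, we obtain $\|\Pi\|\le\frac15(4\eta+\|\Pi\|)$, that is $\|\Pi\|\le\eta$.

Hence $\max_\Sigma|H|\le C^K(E+\varepsilon^{4K})$. Together with (\ref{Hlow}) this gives $E\ge C^{-K}\varepsilon^{2K}-\varepsilon^{4K}\ge(c_0R/K)^{2K}$ for large $K$.
\end{proof}

\section{Fully discrete massive Thirring model}
\subsection{Superexponential convergence}
\begin{proof}[Proof of Theorem \ref{th2}(a)]
Let $\varepsilon=32R/K$, so that $|\alpha_k\beta_l|\le\varepsilon^2<1$. We estimate the two identities in (\ref{split}) on different circles.

On $|\lambda|^2=\varepsilon$, Lemma \ref{lemL}(i) gives $\|\cS\|\le4^K$, whatever the values of the lattice solution. Hence (\ref{inner}) holds again. By symmetry, $\|F_0-F_+\|\le\eta_0$ on $|\lambda|^2=1/\varepsilon$.

All three functions are holomorphic on $\mathbb C\setminus\{0\}$. So the coefficient of $\lambda^j$ in $F_+-F_-$ has norm at most $\eta_0(\varepsilon^{j/2}+\varepsilon^{-j/2})$. Lemma \ref{cmp} applies with $\eta=2\eta_0\varepsilon^{-1/2}$, and the proof ends as in section 4.1.
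\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
Here constants depend only on $R$ and $Q$. We use the rectangle $[0,jh]\times[0,rh]$ and the circle $|\lambda|=1$.

By Lemma \ref{data}, each block differs from its exact transfer matrix by at most $2(32h/K)^n\le2\Delta/J$. Any product of consecutive exact transfer matrices has norm at most $\Lambda=e^{R+Q}$. Expanding the products gives
\[
\|\cT_0-T_0\|,\ \|\cS_0-S_0\|\le\Lambda(e^{2\Lambda\Delta}-1)\le C\Delta .
\]
By (\ref{rect}), $F_+-F_-=F_-\mathcal E$ with $\mathcal E=S\cT_0\cS_0^{-1}T^{-1}-I$, and $\|\mathcal E\|\le C\Delta$ for small $\Delta$.

Let $X$ be the $L^2$ norm of $F_+-F_-$ on the circle, using the Frobenius norm. The part of $F_+-F_-$ with negative powers is $F_-(\infty)-F_-$, and $F_-(\infty)$ is unitary. So $\|F_-\|_2^2\le2+X^2$, and $X^2\le(C\Delta)^2(2+X^2)$. For small $\Delta$ this gives $X\le2C\Delta$. Lemma \ref{cmp} and (\ref{apriori}) finish the proof.
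\end{proof}

\subsection{Multi-soliton solutions}
\begin{proof}[Proof of Theorem \ref{th3}]
Put $p=-\ii\lambda^2$, $\lambda_j^2=\ii p_j$ and $\chi=[Y^\sharp,\lambda Z]$. The equations for $z$ and $\eta_j$ are equivalent to $z_j=\Phi_jY^\sharp$ and $\eta_j=\ii p_j\Phi_jZ^\sharp$ at $p=p_j$. These say that
\begin{equation}\label{res}
\chi\begin{pmatrix}1&\lambda_j\Phi_j/(p-p_j)\\0&1\end{pmatrix}\quad\text{is regular at }\lambda_j .
\end{equation}
Hence $\det\chi$ has no poles, and it equals $1$.

A solution of $(I+\mathsf{AB})z=0$ would give such a matrix with the constant term of $Y$ omitted. Its determinant, which is $|Y|^2+\lambda^2|Z|^2$ for real $\lambda$, would vanish identically, so $z=0$. Thus $\bar f=\det(I+\mathsf{AB})\ne0$.

Since $\mathsf A^\dagger=\mathsf A+\ii\Phi\Phi^\dagger$ and $\mathsf B^\dagger=\mathsf B$, we have $\overline{Y(0)}=1+\ii\Phi^\dagger\mathsf Bz=f/\bar f$. So $\Gamma=|f|^{-1}\diag(\bar f,f)\chi$ satisfies $\Gamma(0)\Gamma(\infty)=I$.

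The vacuum matrices are $L_\alpha(0)=\diag(1+\alpha p,1-\bar\alpha p)$ and $M_\beta(0)=\diag(1-\beta/p,1+\bar\beta/p)$. By the shift rule for $\Phi$, both $\Gamma^l_{k+1}L_\alpha(0)$ and $\Gamma^l_k$ satisfy (\ref{res}) with $\Phi(k,l)$. Hence $\Gamma^l_{k+1}L_\alpha(0)(\Gamma^l_k)^{-1}$ is an admissible polynomial of degree two with determinant $D_\alpha$. Because $\Gamma(0)\Gamma(\infty)=I$, it has the form in Lemma \ref{lemL}(ii), so it equals $\pm L_\alpha(v)$. Its kernel at $\lambda_\alpha$ is spanned by the second column of $\Gamma^l_k$, which gives $v=w(1/\bar\alpha)$. In the same way $\Gamma^{l+1}_kM_\beta(0)(\Gamma^l_k)^{-1}=\pm M_\beta(u)$ with the stated $u$.

Thus $L$ and $M$ transport the second column of $\Gamma$ up to scalars, which is (\ref{proj}). The stated $\hat u$ and $\hat v$ equal $\Gamma\langle0\rangle$, taken at $\lambda=0$ and at $\lambda=\infty$. This gives (\ref{vertex}). Finally, $u^l_k\to\hat u^l_k$ as $\beta=b/2\to0$, and the terms of order $b$ in the first relation of (\ref{proj}) give (\ref{S2}).
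\end{proof}

For example, the one-soliton solution has $f=1+\ii p_1|\Phi_1|^2/(p_1+\bar p_1)^2$ and
\[
\hat u=\frac{\ii\Phi_1}{p_1\bar f},\quad \hat v=\frac{\Phi_1}{f},\quad
u=\frac{\ii\Phi_1}{p_1+\bar\beta+(\bar\beta-\bar p_1)(f-1)},\quad
v=\frac{\Phi_1}{1-\bar\alpha p_1+(1+\bar\alpha\bar p_1)(f-1)} .
\]

\section{Concluding remarks}
With suitably chosen complex parameters, the integrable discrete MT models reproduce every solution of finite charge with superexponential accuracy, while keeping complex conjugation, a Lax pair and a conserved charge. For the semi-discrete model the rate $K^{-2K}e^{O(K)}$ is the best possible.

Some questions remain. The lower bound is proved only for the semi-discrete model, and we have not found the sharp constant between $c_0$ and $101$. We have not studied the numerical conditioning of the factorization in Lemma \ref{data}. It would also be interesting to extend that lemma to the matrix MT model of \cite{Ts24}.

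\begin{thebibliography}{99}
\bibitem{Thirring} W.E. Thirring, Ann. Phys. 3 (1958) 91.
\bibitem{Mikhailov} A.V. Mikhailov, JETP Lett. 23 (1976) 320.
\bibitem{KM} E.A. Kuznetsov, A.V. Mikhailov, Theor. Math. Phys. 30 (1977) 193.
\bibitem{Candy} T. Candy, Adv. Differential Equations 16 (2011) 643.
\bibitem{NCQ} F.W. Nijhoff, H.W. Capel, G.R.W. Quispel, Phys. Lett. A 98 (1983) 83.
\bibitem{JP} N. Joshi, D.E. Pelinovsky, J. Phys. A 52 (2019) 03LT01.
\bibitem{Ts15} T. Tsuchida, On a new integrable discretization of the derivative nonlinear Schr\"odinger (Chen--Lee--Liu) equation, arXiv:1501.01956.
\bibitem{Ts24} T. Tsuchida, On an integrable discretization of the massive Thirring model in light-cone coordinates and the associated Yang--Baxter map, arXiv:2408.13913.
\bibitem{CF} J. Chen, B.-F. Feng, Integrable discrete massive Thirring model, arXiv:2507.09803.
\bibitem{CF2} J. Chen, B.-F. Feng, Tau-functions of integrable discrete massive Thirring model under nonvanishing boundary conditions, as cited in arXiv:2611.27045.
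\bibitem{MWZ} X. Mu, J. Wang, S. Zhao, Discrete four-component massive Thirring model, arXiv:2611.07686.
\bibitem{BMS} A.I. Bobenko, D. Matthes, Yu.B. Suris, Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results, arXiv:math/0208042.
\bibitem{KG} I. Kuk, I. Gabitov, Integrable discretization of the Maxwell--Bloch equations, arXiv:2611.30080.
\bibitem{LZZ} N. Li, Y. Zhang, Q. Zhao, $L^2$-convergence of the time-splitting scheme for nonlinear Dirac equation in 1+1 dimensions, arXiv:2603.04984.
\bibitem{Krichever} I.M. Krichever, Soviet Math. Dokl. 22 (1980) 79.
\bibitem{MV} J. Moser, A.P. Veselov, Comm. Math. Phys. 139 (1991) 217.
\bibitem{LC} G.H. Low, I.L. Chuang, Phys. Rev. Lett. 118 (2017) 010501.
\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Funct. Anal. Appl. 13 (1979) 166.
\end{thebibliography}
\end{document}
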